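\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\rr}{\mathrm r}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf A short proof of the central limit theorem\\ for Gibbs measures relative to Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the invariance principle of Betz and Spohn for Brownian motion weighted by a pair potential of Nelson type. A finite graph expansion shows that the infinite volume path is a concatenation of i.i.d.\ pieces. The weight of a piece is a positive mixture of cosines, and this bounds its fluctuations by those of Brownian motion. What remains is the central limit theorem for i.i.d.\ vectors. Positivity of the diffusion matrix follows with an explicit bound, and without the additional assumption made originally.
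\end{abstract}

\section{Introduction}

Let $\W_\rr$ be Wiener measure on continuous paths $q:[0,\infty)\to\R^d$ with $q_0=0$. This note concerns the probability measures
\begin{equation}\label{gibbs}
\N_{T,\rr}\ \propto\ \exp\Big(-\int_0^T\!\!\int_0^T W(q_t-q_s,t-s)\,dt\,ds\Big)\,\W_\rr
\end{equation}
with the pair potential
\begin{equation}\label{W}
W(x,t)=-\frac12\int|\widehat\rho(k)|^2\,e^{ik\cdot x}\,e^{-\omega(k)|t|}\,\frac{dk}{2\omega(k)} .
\end{equation}
Throughout we assume
\begin{equation}\label{cond}
\omega(k)=\omega(-k)\ge0,\quad \widehat\rho(k)=\widehat\rho(-k)^*,\quad
\int|\widehat\rho|^2(\omega^{-1}+\omega^{-2}+\omega^{-3})\,dk<\infty ,
\end{equation}
and we put
$$
K=\int|\widehat\rho|^2\omega^{-2}\,dk,\qquad C=\int|\widehat\rho|^2\omega^{-3}\,dk .
$$

Betz and Spohn \cite{BS} showed that (\ref{gibbs}) has a limit as $T\to\infty$, under which the rescaled path converges to a Brownian motion. They couple the path to an infinite dimensional Ornstein--Uhlenbeck field, construct the ground state of the resulting semigroup, and apply the Kipnis--Varadhan theorem. To see that the limit is nondegenerate they use a separate argument, going back to Brascamp, Lebowitz and Lieb, and assume in addition that
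\begin{equation}\label{extra}
\int|\widehat\rho|^2|k|^2(\omega^{-2}+\omega^{-4})\,dk<\infty .
\end{equation}

Later proofs work under other hypotheses. Gubinelli \cite{Gu} uses Dobrushin's theory of one-dimensional spin systems and needs bounds on the second derivatives of $W$. Mukherjee \cite{Mu} approximates the path by a Markov chain of long blocks. He obtains a central limit theorem for the endpoint when $W$ is radial and $O(|t|^{-2-\delta})$ uniformly in $x$. The closest work to ours is the renewal method of Mukherjee and Varadhan \cite{MV}, as extended by Betz and Polzer \cite{BP}. It expands the Gibbs weight into a point process of time intervals and cuts the path between clusters of intervals. In \cite{BP} this gives the infinite volume limit for a class that contains (\ref{W}). The invariance principle there relies on the Gaussian correlation inequality and requires $x\mapsto -W(x,t)$ to be quasiconcave, which (\ref{W}) in general is not.

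We take three ideas from \cite{MV,BP}: to look for a renewal structure, to make the interaction positive by adding a function of time, and to deduce a finite mean renewal time from the near multiplicativity of the partition function. Two changes make the proof short and let it cover all of (\ref{cond}). First, we expand over finite graphs on blocks of length $h$, as is customary for self-avoiding walks \cite{BrSp}. Point processes are then not needed, and the discrete renewal theorem suffices. Second, we observe that the expansion preserves positivity of the Fourier transform. A one-line Gaussian computation, of a kind familiar from correlation inequalities for Coulomb gases \cite{FP}, then gives tightness, finite variance and the bound $D\le1$ together. Besides the renewal theorem we use only Fekete's lemma, Kolmogorov's tightness criterion, and the law of large numbers and central limit theorem for i.i.d.\ variables.

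Let $\F_I$ be the $\sigma$-field generated by the increments of $q$ in the interval $I$. \emph{Local convergence} will mean convergence in total variation on $\F_I$ for every bounded $I$. It implies convergence of the expectations of all bounded local functions, which is the notion used in \cite{BS}.

\begin{Theorem}\label{one}
Assume (\ref{W}) and (\ref{cond}).
\begin{itemize}
\item[(i)] As $T\to\infty$, $\N_{T,\rr}$ converges locally to a probability measure $\N_\rr$.
\item[(ii)] There is a $d\times d$ matrix $0\le D\le1$ such that under $\N_\rr$, as $\eps\to0$, the process $q^\eps_t=\sqrt\eps\,q_{t/\eps}$ converges in distribution in $C([0,\infty),\R^d)$ to $\sqrt D\,b(t)$. Here $b$ is standard Brownian motion.
\item[(iii)] $D\ge e^{-C}>0$.
\end{itemize}
\end{Theorem}

The result is also stated in \cite{BS} for the symmetric time window. Let $\W$ be two-sided Wiener measure with $q_0=0$, and define $\N_T$ by (\ref{gibbs}) with $[-T,T]$ and $\W$ in place of $[0,T]$ and $\W_\rr$.

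\begin{Theorem}\label{two}
Assume (\ref{W}) and (\ref{cond}). Then $\N_T$ converges locally to a probability measure $\N$. Under $\N$ the process $(q^\eps_t)_{t\ge0}$ converges in distribution to $\sqrt D\,b$, with the matrix $D$ of Theorem \ref{one}.
\end{Theorem}

\noindent{\bf Remark:} Part (iii) does not assume (\ref{extra}). In the Nelson model, where $D^{-1}$ is interpreted as the effective mass, it bounds that mass by the infrared integral $C$ alone. For potentials that are mixtures of Gaussians in $x$, Polzer \cite{Po} has a related lower bound on the mean square displacement in terms of the vacuum overlap.

\section{The Gibbs measure as a renewal process}

The aim of this section is to cut the path into i.i.d.\ pieces and to deduce the existence of $\N_\rr$ and $\N$. For $t\ge0$ let
\begin{equation}\label{V}
V(x,t)=-2W(x,t)-2W(0,t)=\int(1+\cos k\cdot x)\,e^{-\omega(k)t}\,\frac{|\widehat\rho(k)|^2}{2\omega(k)}\,dk .
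\end{equation}
Then $0\le V(x,t)\le v(t):=V(0,t)$, with $\int_0^\infty v(t)\,dt=K$ and $\int_0^\infty t\,v(t)\,dt=C$. For intervals $I,I'$ put
$$
S(I,I')=\iint_{s\in I,\ t\in I',\ s<t}V(q_t-q_s,t-s)\,ds\,dt,
$$
and let $w_T=\exp S([0,T],[0,T])$ and $Z_T=\E_\W(w_T)$. The term $W(0,t)$ in (\ref{V}) does not depend on the path, so $\N_{T,\rr}=Z_T^{-1}w_T\,\W_\rr$. The two integrals of $v$ give, for all paths,
\begin{equation}\label{bounds}
1\le w_{T+s}/w_T\le e^{Ks}\quad(s\ge0),\qquad 0\le S([a,b],[b,c])\le C .
\end{equation}

Fix a mesh $h\in\{1,\frac12,\frac13,\dots\}$. By (\ref{bounds}) and the independence of Brownian increments, $a_n=\log Z_{nh}$ satisfies $0\le a_n\le Knh$ and $a_n+a_l\le a_{n+l}\le a_n+a_l+C$. Fekete's lemma, applied to $-a_n$ and to $a_n+C$, shows that
$$
\lambda:=\lim_n \frac{a_n}n=\sup_{n\ge1}\frac{a_n}n=\inf_{n\ge1}\frac{a_n+C}n .
$$
Hence
\begin{equation}\label{u}
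0\le\lambda\le Kh,\qquad e^{-C}\le u_n:=e^{-\lambda n}Z_{nh}\le1 .
\end{equation}

We now expand the weight. With $B_i=[(i-1)h,ih]$ and $S_{ij}=S(B_i,B_j)\ge0$,
$$
w_{nh}=\prod_{i=1}^ne^{S_{ii}}\prod_{1\le i<j\le n}\big(1+(e^{S_{ij}}-1)\big)
=\sum_G\ \prod_{i=1}^ne^{S_{ii}}\prod_{(i,j)\in G}(e^{S_{ij}}-1),
$$
where $G$ runs over all sets of pairs $(i,j)$ with $1\le i<j\le n$. Call $l\in\{1,\dots,n-1\}$ a \emph{cut} of $G$ if no $(i,j)\in G$ has $i\le l<j$. Let $\kappa_n$ be the part of the last sum that comes from the $G$ without cuts. It is nonnegative and $\F_{[0,nh]}$-measurable, and $\kappa_1=w_h\ge1$. Sorting the graphs $G$ by their set of cuts, we obtain
\begin{equation}\label{expansion}
w_{nh}=\sum_{J\ge1}\ \sum_{0=n_0<\dots<n_J=n}\ \prod_{l=1}^J\kappa_{n_l-n_{l-1}}\circ\theta_{n_{l-1}h},
\end{equation}
where $(\theta_aq)_t=q_{a+t}-q_a$. The factors in each product depend on the increments in non-overlapping intervals, so they are independent under $\W$.

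\begin{Proposition}\label{prob}
The numbers $p_n=e^{-\lambda n}\,\E_\W(\kappa_n)$, $n\ge1$, form a probability distribution with $p_1>0$ and mean $m\le e^C$.
\end{Proposition}

\begin{proof}
Splitting off the first factor in (\ref{expansion}) gives $u_n=\sum_{l=1}^np_lu_{n-l}$ for $n\ge1$, and $u_0=1$. For $0<z<1$ the generating functions therefore satisfy $\hat u(z)=1+\hat p(z)\hat u(z)$. By (\ref{u}), $e^{-C}/(1-z)\le\hat u(z)<\infty$. Thus
$$
0<1-\hat p(z)=1/\hat u(z)\le e^C(1-z).
$$
Letting $z\uparrow1$ gives $\sum p_n=1$. Dividing by $1-z$ and letting $z\uparrow1$ again gives $\sum np_n\le e^C$. Finally $p_1\ge e^{-\lambda}$.
\end{proof}

We may therefore choose, under a probability $\PP$ with expectation $\E$, i.i.d.\ \emph{pieces} $(\nu_l,\xi_l)$, $l\ge1$. Here $\nu_l$ is a positive integer, $\xi_l$ is a path on $[0,\nu_lh]$ starting at $0$, and
\begin{equation}\label{piece}
\PP(\nu_l=n,\ \xi_l\in A)=e^{-\lambda n}\,\E_\W(1_A\kappa_n),\qquad A\in\F_{[0,nh]} .
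\end{equation}
Under $\PP$, let $q$ be the continuous path obtained by joining $\xi_1,\xi_2,\dots$ end to end, and let $R=\{0,\nu_1,\nu_1+\nu_2,\dots\}$. Each term of (\ref{expansion}) corresponds to one possible value of $R\cap[0,n]$ containing $n$. So for $A\in\F_{[0,nh]}$,
\begin{equation}\label{rep}
\PP(q\in A,\ n\in R)=e^{-\lambda n}\,\E_\W(1_Aw_{nh})=u_n\,\N_{nh,\rr}(A).
\end{equation}
In particular $\PP(n\in R)=u_n$. The renewal theorem \cite[Chapter XIII]{Fe} states that $\PP(n\in R)\to1/m$ whenever the gaps of $R$ are i.i.d.\ positive integers with an aperiodic law of mean $m$. It applies here because $p_1>0$.

\begin{Theorem}\label{limit}
The law $\N_\rr$ of $q$ under $\PP$ does not depend on $h$, and $\N_{T,\rr}\to\N_\rr$ locally as $T\to\infty$.
\end{Theorem}

\begin{proof}
Fix $t>0$ and let $\sigma$ be the first point of $R$ with $\sigma h\ge t$. An event $A\in\F_{[0,t]}$ is determined by the pieces up to $\sigma$, and the later pieces are an independent copy of the whole sequence. With $u_l=0$ for $l<0$, the left side of (\ref{rep}) thus equals $\E(1_A(q)\,u_{n-\sigma})$ when $nh\ge t$. By the renewal theorem, (\ref{u}) and bounded convergence,
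$$
\sup_{A\in\F_{[0,t]}}\big|\N_{nh,\rr}(A)-\PP(q\in A)\big|\le\E\,\Big|\frac{u_{n-\sigma}}{u_n}-1\Big|\longrightarrow0\qquad(n\to\infty).
$$
Since $h\mathbb N\supset\mathbb N$, the law of $q$ is the local limit of $\N_{T,\rr}$ along the integers, whatever $h$ is.

For $nh\le T<(n+1)h$, (\ref{bounds}) gives $\N_{T,\rr}\le e^{Kh}\N_{nh,\rr}$. Therefore
$$
\limsup_{T\to\infty}\ \sup_{A\in\F_{[0,t]}}|\N_{T,\rr}(A)-\N_\rr(A)|\le e^{Kh}-1,
$$
and we let $h\to0$.
\end{proof}

The two-sided limit follows. Let $\N_{T,\ell}$ and $\N_\ell$ be the images of $\N_{T,\rr}$ and $\N_\rr$ under time reflection, and put $U_T=S([-T,0],[0,T])$ for $T\le\infty$. Since $V$ is even in $x$, we have $\N_T\propto e^{U_T}\,\N_{T,\ell}\otimes\N_{T,\rr}$.

\begin{Proposition}\label{limit2}
$\N_T$ converges locally to the probability measure $\N\propto e^{U_\infty}\,\N_\ell\otimes\N_\rr$.
\end{Proposition}

\begin{proof}
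We have $0\le U_T\le C$, and uniformly in the path and in $T\in[L,\infty]$,
\begin{equation}\label{tail}
0\le U_T-U_L\le\int_L^\infty t\,v(t)\,dt\longrightarrow0\qquad(L\to\infty).
\end{equation}
For fixed $L$ the function $e^{U_L}$ is bounded and local. By Theorem \ref{limit}, $e^{U_L}\N_{T,\ell}\otimes\N_{T,\rr}$ converges locally to $e^{U_L}\N_\ell\otimes\N_\rr$. By (\ref{tail}) we may replace $U_L$ by $U_T$ in the first measure and by $U_\infty$ in the second. The total masses converge and are at least $1$, so we may also normalize.
\end{proof}

\section{The central limit theorem}

So far only the bounds $0\le V\le v$ and the symmetry of $V$ have mattered. The Fourier representation (\ref{V}) enters through the following estimate.

\begin{Proposition}\label{domination}
For every possible value of $R$, all $s,t\ge0$ and all $a\in\R^d$,
$$
\E\big(e^{a\cdot(q_t-q_s)}\,\big|\,R\big)\le e^{|a|^2|t-s|/2}.
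$$
\end{Proposition}

\begin{proof}
Call $F$ a \emph{cosine mixture} if $F(q)=\int\cos Y_\alpha(q)\,\mu(d\alpha)$, where $\mu$ is a finite positive measure and $Y_\alpha(q)$ is a finite sum $\sum_ik_i\cdot q_{t_i}$ depending measurably on $\alpha$. The total mass of $\mu$ is then $F(0)$. Nonnegative constants are cosine mixtures, and so is $S_{ij}$, by (\ref{V}). The class is closed under products, because $2\cos x\cos y=\cos(x+y)+\cos(x-y)$. It is also closed under sums $\sum F_n$ with $\sum F_n(0)<\infty$. By the exponential series it contains $e^{S_{ii}}$ and $e^{S_{ij}}-1$, and hence each of the products in (\ref{expansion}).

Given $R=\{n_0<n_1<\cdots\}$, choose $J$ with $n_Jh\ge s,t$. By (\ref{piece}), the conditional law of $q$ on $[0,n_Jh]$ is $F\,\W/\E_\W(F)$, where $F$ is one of these products. Under $\W$ the variables $X=a\cdot(q_t-q_s)$ and $Y_\alpha$ are centered and jointly Gaussian, so
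$$
\E_\W(e^X\cos Y_\alpha)=e^{\E_\W(X^2)/2}\,e^{-\E_\W(Y_\alpha^2)/2}\cos\E_\W(XY_\alpha)\le e^{\E_\W(X^2)/2}\,\E_\W(\cos Y_\alpha).
$$
Integrating over $\mu$ gives $\E_\W(e^XF)\le e^{|a|^2|t-s|/2}\,\E_\W(F)$.
\end{proof}

Comparing Taylor expansions at $a=0$, we find
\begin{equation}\label{second}
\E(q_t-q_s\,|\,R)=0,\qquad \E\big((a\cdot(q_t-q_s))^2\,\big|\,R\big)\le|a|^2|t-s| .
\end{equation}
Here $s$ and $t$ may depend on $R$. Taking $a$ of length $|t-s|^{-1/2}$ along each coordinate axis and using $x^4\le24\cosh x$, we also find a constant $c_d$ with
\begin{equation}\label{fourth}
\E\,|q_t-q_s|^4\le c_d\,|t-s|^2 .
\end{equation}

Let $X_l=\xi_l(\nu_lh)$ be the displacement of the $l$-th piece. The $X_l$ are i.i.d. By (\ref{second}) with $s=0$ and $t=\nu_1h$, they are square integrable and centered, and
\begin{equation}\label{D}
D:=\frac{\E(X_1X_1^{\mathsf T})}{mh}\qquad\mbox{satisfies}\qquad 0\le D\le1 .
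\end{equation}

\begin{Theorem}\label{clt}
Under both $\N_\rr$ and $\N$, the process $(q^\eps_t)_{t\ge0}$ converges in distribution to $\sqrt D\,b$ as $\eps\to0$.
\end{Theorem}

\begin{proof}
We start with $\N_\rr$, the law of $q$ under $\PP$. By scaling, (\ref{fourth}) holds for $q^\eps$ with the same constant. Kolmogorov's criterion \cite[Theorem XIII.1.8]{RY} says that continuous processes starting at $0$ and obeying such a bound form a tight family. It remains to identify the finite dimensional limits.

For $t\ge0$ put $J=\lfloor t/(\eps mh)\rfloor$ and $\tau=h(\nu_1+\dots+\nu_J)$, and let
$$
\bar q^{\,\eps}_t=\sqrt\eps\,q_\tau=\sqrt\eps\,(X_1+\dots+X_J).
$$
By (\ref{second}) and the law of large numbers in $L^1$,
\begin{equation}\label{close}
\E\,|q^\eps_t-\bar q^{\,\eps}_t|^2\le d\ \E\,|t-\eps\tau|\longrightarrow0 .
\end{equation}
By the central limit theorem for i.i.d.\ vectors, the finite dimensional distributions of $\bar q^{\,\eps}$ converge to those of $\sqrt D\,b$. This proves the claim for $\N_\rr$.

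For $\N$ we use R\'enyi's observation \cite{Re} that such limit theorems survive an absolutely continuous change of measure. By Proposition \ref{limit2}, the law of $(q_t)_{t\ge0}$ under $\N$ is $g\,\N_\rr$, where $g\propto\int e^{U_\infty}d\N_\ell$ is bounded by $e^C$. So (\ref{fourth}) and (\ref{close}) hold under $g\,\PP$ up to a factor $e^C$. By (\ref{tail}), $g$ is a uniform limit of bounded $\F_{[0,L]}$-measurable functions $g_L$, and $g_L$ depends only on the first $\lceil L/h\rceil$ pieces.

Let $f^\eps=f(\bar q^{\,\eps}_{t_1},\dots,\bar q^{\,\eps}_{t_n})$ with $f$ bounded and Lipschitz. Deleting the first $\lceil L/h\rceil$ of the $X_l$ from the sums changes $f^\eps$ by $O(\sqrt\eps)$ in $L^1$ and makes it independent of $g_L$. Hence $\E(g_Lf^\eps)-\E(g_L)\,\E(f^\eps)\to0$ as $\eps\to0$. Letting $L\to\infty$ gives $\E(gf^\eps)-\E(f^\eps)\to0$, so the finite dimensional limits are the same as before.
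\end{proof}

\section{Lower bound for the diffusion matrix}

Only Theorem \ref{one} (iii) is left. In (\ref{D}) we keep just the pieces that consist of a single block. By (\ref{piece}), $\kappa_1\ge1$ and $\lambda\le Kh$, for every $a\in\R^d$,
$$
\E\big((a\cdot X_1)^2\big)\ \ge\ e^{-\lambda}\,\E_\W\big(\kappa_1\,(a\cdot q_h)^2\big)\ \ge\ e^{-Kh}\,h\,|a|^2 .
$$
Since $m\le e^C$, this gives $D\ge e^{-C-Kh}$. By Theorem \ref{clt}, $D$ is determined by $\N_\rr$ and so does not depend on $h$. Letting $h\to0$, we obtain $D\ge e^{-C}$. Theorems \ref{one} and \ref{two} are proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BP} V. Betz, S. Polzer: A functional central limit theorem for polaron path measures. Comm. Pure Appl. Math. 75 (2022); arXiv:2106.06447.

\bibitem{BS} V. Betz, H. Spohn: A central limit theorem for Gibbs measures relative to Brownian motion. Probab. Theory Relat. Fields 131 (2005); arXiv:math/0308193.

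\bibitem{BrSp} D. Brydges, T. Spencer: Self-avoiding walk in 5 or more dimensions. Commun. Math. Phys. 97 (1985).

\bibitem{Fe} W. Feller: An Introduction to Probability Theory and Its Applications, Vol.~I, 3rd ed. Wiley, 1968.

\bibitem{FP} J. Fr\"ohlich, Y. M. Park: Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. Commun. Math. Phys. 59 (1978).

\bibitem{Gu} M. Gubinelli: Gibbs measures for self-interacting Wiener paths. Markov Process. Related Fields 12 (2006); arXiv:math-ph/0511068.

\bibitem{Mu} C. Mukherjee: Central limit theorem for Gibbs measures on path spaces including long range and singular interactions and homogenization of the stochastic heat equation. Ann. Appl. Probab. 32 (2022); arXiv:1706.09345.

\bibitem{MV} C. Mukherjee, S. R. S. Varadhan: Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times. Comm. Pure Appl. Math. 73 (2020); corrigendum and addendum, 75 (2022).

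\bibitem{Po} S. Polzer: Lower bound on the energy-momentum relation of the polaron. arXiv:2607.05286 (2026).

\bibitem{Re} A. R\'enyi: On mixing sequences of sets. Acta Math. Acad. Sci. Hungar. 9 (1958).

\bibitem{RY} D. Revuz, M. Yor: Continuous Martingales and Brownian Motion, 3rd ed. Springer, 1999.

\end{thebibliography}

\end{document}
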